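\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mov}{\overline{\operatorname{Mov}}{}}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\BPF}{BPF}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
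\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-polyhedral cones of cycles on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nef and pseudo-effective cones of a smooth projective toric variety are
polyhedral in every codimension. We prove that this fails for the pliant,
basepoint free and movable cones of Fulger and Lehmann, as soon as the cycles
have both dimension and codimension at least two.

The basic examples are fourfolds. The movable cone of surfaces on
$\mathbb{F}_1\times\mathbb{F}_1$ is non-polyhedral, and so are the pliant and
basepoint free cones of the blow-up of
$\mathbb{F}_1\times\mathbb{P}^1\times\mathbb{P}^1$ along an invariant curve. We
deduce that all three cones are non-polyhedral on permutohedral varieties of
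dimension at least four and on $\overline{M}_{0,n}$ for $n\geq 7$.

We also prove a universality theorem: for each of the three cones, every closed
semialgebraic convex cone containing no line occurs as a linear image of a face,
on a suitable smooth projective toric variety.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Toric varieties are the standard testing ground for notions of positivity,
because their cones of cycles can usually be read off from the fan. The
pseudo-effective cone of a smooth projective toric variety is spanned by orbit
closures in every dimension. Hence this cone and its dual, the nef cone, are
rational polyhedral \cite{FMSS, Li}.

In higher codimension nefness is a weak condition \cite{DELV}. For this reason
Fulger and Lehmann \cite{FL17a, FL17b} attached to a smooth projective variety
$Y$ three cones of a more geometric nature,
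\[
\PL^k(Y)\subseteq \BPF^k(Y)\subseteq \Mov^k(Y).
\]
The \emph{pliant} cone is generated by products of Schur classes of globally
generated vector bundles. The \emph{basepoint free} cone is generated by families
of cycles that can be moved into good position with respect to any subvariety,
and the \emph{movable} cone by families of cycles that sweep out $Y$; see
Definition \ref{def:cones}.

Are these cones polyhedral when $Y$ is toric? To the best of our recollection,
the question was raised for the pliant cone in \cite{FL17a}. We show that the
answer is negative in all three cases.

Let $\FF_1$ be the blow-up of $\PP^2$ at a torus fixed point, and let
$\ell\subset\FF_1$ be the invariant line disjoint from the exceptional curve.
Throughout the paper we write
\begin{equation}\label{eq:X}
X:=\operatorname{Bl}_{\ell\times\{0\}\times\{0\}}
\left(\FF_1\times\PP^1\times\PP^1\right).
\end{equation}
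This is a smooth projective toric fourfold of Picard number $5$. Our first result
combines Theorems \ref{thm:movable} and \ref{thm:pliant}.

\begin{mainthm}\label{thm:A}
Let $Y$ be a smooth complex projective variety of dimension $n$, and let
$2\leq k\leq n-2$.
\begin{enumerate}
\item If there is a surjective morphism $Y\to\FF_1\times\FF_1$, then $\Mov^k(Y)$
is non-polyhedral.
\item If there is a surjective morphism $Y\to X$, then $\PL^k(Y)$ and
$\BPF^k(Y)$ are non-polyhedral.
\end{enumerate}
\end{mainthm}

In particular, (1) applies to the toric Fano variety
$\FF_1\times\FF_1\times\PP^{n-4}$, and (2) to the toric variety
$X\times\PP^{n-4}$. For the movable and basepoint free cones of toric varieties,
the range $2\leq k\leq n-2$ is optimal. The only case that we leave undecided is
the pliant cone of curves; see Remark \ref{rem:range}.

The hypotheses are met by some familiar spaces (Corollary \ref{cor:examples}).

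\begin{maincor}\label{cor:B}
Let $2\leq k\leq n-2$. The cones $\PL^k(Y)$, $\BPF^k(Y)$ and $\Mov^k(Y)$ are all
non-polyhedral when $Y$ is
\begin{itemize}
\item the permutohedral variety of dimension $n$;
\item the moduli space $\overline{M}_{0,n+3}$;
\item a suitable smooth birational model of any given projective variety of
dimension $n$.
\end{itemize}
\end{maincor}

There is also a tropical consequence. On the two-dimensional skeleton of the fan
of $X$, the weights that come from algebraic surfaces form a monoid which is not
finitely generated (Corollary \ref{cor:tropical}).

Passing to powers of the two fourfolds, we find that these cones can be as
complicated as any semialgebraic convex cone. The following is proved in Section
\ref{sec:universality}.

\begin{mainthm}\label{thm:C}
Let $\cK$ be a closed semialgebraic convex cone containing no line. Then there is
an integer $m$ such that each of the cones
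\[
\PL^{2m}(X^m),\qquad \BPF^{2m}(X^m),\qquad \Mov^{2m}\bigl((\FF_1)^{2m}\bigr)
\]
has a face which is mapped onto $\cK$ by a linear map.
\end{mainthm}

The closest earlier work is that of Babaee and Huh \cite{BH}. They found, on a
toric fourfold, an extremal nef class that violates the Hodge index theorem, and
such a class cannot be basepoint free. Their example separates two cones, but it
does not decide whether the smaller one is polyhedral. We use their observation
that extremal classes are limits of irreducible subvarieties, and so inherit the
Hodge index theorem.

Non-polyhedral \emph{pseudo-effective} cones in higher codimension are known on
non-toric varieties. Examples are Tschinkel's Fano fourfolds
\cite[Example 6.10]{DELV} and point blow-ups of projective space, for which
Laface and Ugaglia \cite{LU} recently obtained unconditional results, after
conditional ones in \cite{CLO}. For divisors on a surface, the Hodge index
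theorem at the class of a fibre was used to detect round cones by Rabindranath
\cite{Ra} and by Fallucca, Pignatelli and Polizzi \cite{FPP}.

Our argument is easiest to describe for surfaces in a fourfold. Suppose that the
fourfold has two fibrations over $\PP^1$, with fibre classes $e$ and $f$. On an
irreducible surface with $ef=0$, the Hodge index theorem makes $e$ and $f$
proportional. Hence
\[
(eg)(fh)=(eh)(fg)
\]
for all divisors $g$ and $h$. We arrange that the linear equation $eh=fg$ also
holds on a face of the cone. The irreducible classes in that face then lie over a
conic, and it remains to realize infinitely many points of this conic. For the
movable cone we use graphs of toric power maps. For the pliant cone, products of
nef divisors cannot suffice, since they span a polyhedral cone. We construct
instead a family of globally generated bundles of rank two.

The definitions are recalled in Section \ref{sec:prelim}, and the general
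criterion is proved in Section \ref{sec:main}. Sections \ref{sec:movable} and
\ref{sec:pliant} treat the two fourfolds. Section \ref{sec:applications} contains
Corollary \ref{cor:B} and the tropical application, and Section
\ref{sec:universality} the proof of Theorem \ref{thm:C}.

\medskip

\noindent{\bf Notation and conventions.} The ground field is $\CC$, and varieties
are irreducible. The letter $Y$ always denotes a smooth projective variety of
dimension $n$, with a fixed very ample divisor $L$. We write $N^k(Y)$ for the real
vector space of cycles of codimension $k$ modulo numerical equivalence, and we put
$d:=n-k$. A lower index indicates dimension, so that $N_d(Y)=N^k(Y)$, and likewise
for cones.

A convex cone is \emph{polyhedral} if it is generated by finitely many vectors.
Faces and linear images of polyhedral cones are polyhedral. If a linear form is
non-negative on a convex cone, its zero set in the cone is a face, and a face of a
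face is again a face.

\section{Preliminaries: positive cones of cycles}\label{sec:prelim}

The following definitions are taken from \cite[Sections 3 and 5]{FL17a} and
\cite[Section 3]{FL17b}.

\begin{definition}\label{def:cones}\leavevmode
\begin{enumerate}
\item The \emph{pliant cone} $\PL^k(Y)$ is the closed convex cone generated by the
monomials of codimension $k$ in Schur classes of globally generated vector bundles
on $Y$.
\item Let $U$ be an equidimensional quasi-projective scheme and $s\colon U\to Y$
a flat morphism. Let $U\to W$ be a proper morphism of relative dimension $d$ to a
quasi-projective variety, such that every component of $U$ surjects onto $W$. The
\emph{basepoint free cone} $\BPF^k(Y)$ is the closed convex cone generated by all
the classes $s_*[U_w]$ obtained in this way, with $w\in W$ general.
\item The \emph{movable cone} $\Mov^k(Y)$ is the closed convex cone generated by
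the classes of the general members of families $U\subset W\times Y$ of effective
$d$-cycles, where every component of $U$ dominates both $W$ and $Y$.
\end{enumerate}
\end{definition}

Chern classes are Schur classes. It is clear from the definition that products and
pull-backs of pliant classes are pliant. We will also use two results of
\cite{FL17a}: one has $\PL^k(Y)\subseteq\BPF^k(Y)$, and $L^d\cdot\beta>0$ for
every non-zero pseudo-effective class $\beta\in N_d(Y)$.

If $\cV$ is a set of $d$-dimensional subvarieties of $Y$, we denote by $\cC(\cV)$
the closed convex cone generated by their classes.

\begin{lemma}\label{lem:moving}
Let $T\subset Y$ be a closed subset of pure codimension $c\geq1$.
\begin{enumerate}
\item If $\cV$ consists of the $d$-dimensional subvarieties not contained in $T$,
then $\Mov^k(Y)\subseteq\cC(\cV)$.
\item If $\cV$ consists of the $d$-dimensional subvarieties meeting $T$ properly,
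that is, in dimension at most $d-c$, then $\BPF^k(Y)\subseteq\cC(\cV)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, the preimage of $T$ is nowhere dense in $U$, so it contains no
component of a general fibre over $W$. In the second case, $s^{-1}(T)$ has
codimension at least $c$ in $U$ by flatness. Thus it meets a general fibre $U_w$
in dimension at most $d-c$, and the same bound holds for $s(U_w)\cap T$.
\end{proof}

We need the Hodge index theorem in the following form.

\begin{theorem}\label{thm:hodge}
Let $V\subseteq Y$ be a subvariety of dimension $d\geq2$, and let
$x_1,\ldots,x_{d-2}$ be ample classes. Then the symmetric bilinear form
\[
(x,\,y)\longmapsto x\,y\,x_1\cdots x_{d-2}\cdot V
\]
on $N^1(Y)$ has at most one positive eigenvalue.
\end{theorem}

Indeed, the conclusion is a closed condition, so we may assume that the $x_i$ are
very ample. General members then cut an irreducible surface on $V$, and the usual
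statement applies to a resolution of this surface.

\begin{remark}\label{rem:range}
Let $Y$ be toric, with torus $\TT$. For $k=1$ the pliant and basepoint free cones
equal the nef cone, and the movable cone is polyhedral by \cite{HK}.

For $k=n-1$ the movable cone is dual to the pseudo-effective cone of divisors
\cite{BDPP}, so it is polyhedral. It also equals the basepoint free cone. In fact,
an integral class in it is given by a relation $\sum a_\rho v_\rho=0$, with
$a_\rho\geq0$, among the primitive generators of the rays. View the $v_\rho$ as
one-parameter subgroups and choose distinct $t_\rho\in\CC$. The class is
represented by the curve $\PP^1\to Y$ given by
$t\mapsto\prod v_\rho(t-t_\rho)^{a_\rho}$. The action map $\TT\times\PP^1\to Y$ is
flat, because its non-empty fibres have dimension one.

We make no claim about $\PL^{n-1}(Y)$.
\end{remark}

\section{The main criterion}\label{sec:main}

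In this section we fix $d\geq 2$ and a set $\cV$ of $d$-dimensional subvarieties
of $Y$.

\begin{definition}\label{def:limit}
A \emph{limit class} of $\cV$ is a point in the closure of
\[
\left\{\, [V]/(L^d\cdot V) \;\middle|\; V\in\cV \,\right\}\subset N_d(Y).
\]
A class $\theta\in N^2(Y)$ is \emph{$\cV$-positive} if
$\theta\,x_1\cdots x_{d-2}\cdot V\geq0$ for all $V\in\cV$ and all ample classes
$x_1,\ldots,x_{d-2}$.
\end{definition}

We will meet three kinds of $\cV$-positive classes:
\begin{itemize}
\item the product of two nef divisors;
\item the product of a nef divisor and an effective divisor containing no member
of $\cV$;
\item the class of a subvariety of codimension two meeting every member of $\cV$
properly.
\end{itemize}

Let $\beta\in N_d(Y)$ and $\eta,\,\eta'\in N^c(Y)$, with $c\leq d$. We write
$\eta\equiv_\beta\eta'$ if
\[
(\eta-\eta')\,x_1\cdots x_{d-c}\cdot\beta=0
\quad\text{for all } x_1,\ldots,x_{d-c}\in N^1(Y).
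\]
It is enough to check this for ample $x_i$, since these span $N^1(Y)$. The
relation is preserved under multiplication by a divisor class, as long as the
codimension does not exceed $d$.

The first lemma reduces the study of certain faces to that of limit classes. Its
convexity argument is the one used in \cite{BH}.

\begin{lemma}\label{lem:face}
Let $\theta_1,\ldots,\theta_r$ be $\cV$-positive. Then the linear forms
$\beta\mapsto\theta_jL^{d-2}\cdot\beta$ are non-negative on $\cC(\cV)$. If they
all vanish at $\beta\in\cC(\cV)$, then $\beta$ is a finite non-negative
combination of limit classes $\gamma$ such that $\theta_j\equiv_\gamma0$ for all
$j$.
\end{lemma}

\begin{proof}
The first assertion follows by continuity. The set $K$ of limit classes is
compact, because $L^d$ is positive on the non-zero pseudo-effective classes. Its
convex hull is therefore a compact subset of the hyperplane
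$\{L^d\cdot\beta=1\}$. So the convex cone generated by $K$ is closed, and equals
$\cC(\cV)$.

Write $\beta$ as a finite combination of limit classes with positive coefficients.
Each class $\gamma$ that occurs satisfies $\theta_jL^{d-2}\cdot\gamma=0$ for all
$j$. Given ample classes $x_1,\ldots,x_{d-2}$, choose $c>0$ such that every
$cL-x_i$ is ample. Then
\[
0\leq\theta_j\,x_1\cdots x_{d-2}\cdot\gamma\leq
c^{d-2}\,\theta_jL^{d-2}\cdot\gamma=0,
\]
so $\theta_j\equiv_\gamma0$.
\end{proof}

The next lemma is a version, for limit classes, of the classical fact that two
orthogonal isotropic nef classes are proportional; compare \cite{DS}.

\begin{lemma}\label{lem:proportional}
Let $\gamma$ be a limit class, and let $e,\,f$ be nef divisor classes such that
$e^2\equiv_\gamma ef\equiv_\gamma f^2\equiv_\gamma0$. Then there is $u\in[0,\,1]$
such that $f\equiv_\gamma u(e+f)$.
\end{lemma}

\begin{proof}
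The numbers $eL^{d-1}\cdot\gamma$ and $fL^{d-1}\cdot\gamma$ are non-negative. So
we can choose $u\in[0,\,1]$ such that $v:=f-u(e+f)$ satisfies
$vL^{d-1}\cdot\gamma=0$. By assumption $v^2\equiv_\gamma0$. We prove by induction
on $j=0,\ldots,d-1$ that
\begin{equation}\label{eq:induction}
v\,x_1\cdots x_j\,L^{d-1-j}\cdot\gamma=0
\quad\text{for all ample } x_1,\ldots,x_j.
\end{equation}
The case $j=0$ holds by the choice of $u$, and the case $j=d-1$ is the lemma.

Assume \eqref{eq:induction} for some $j\leq d-2$, and consider the form
\[
q(x,\,y):=x\,y\,x_1\cdots x_j\,L^{d-2-j}\cdot\gamma .
\]
By Theorem \ref{thm:hodge} and a passage to the limit, $q$ has at most one
positive eigenvalue. If $\varepsilon>0$ is such that all $x_i-\varepsilon L$ are
ample, then $q(L,\,L)\geq\varepsilon^j>0$. Hence $q$ is negative semidefinite on
the orthogonal complement of $L$. The vector $v$ lies in this complement by
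\eqref{eq:induction}, and $q(v,\,v)=0$. So $v$ is orthogonal both to the
complement and to $L$. It follows that $q(v,\,x)=0$ for all $x$, which gives
\eqref{eq:induction} for $j+1$.
\end{proof}

\begin{definition}\label{def:quadruple}
A \emph{fibred quadruple} on $Y$ is a quadruple $(e,\,f,\,g,\,h)$ of nef divisor
classes with $e^2=f^2=0$. Its \emph{relations} are the two classes $ef$ and
$eh-fg$. Its \emph{moments} are
\[
\omega_0:=(e+f)(g+h),\qquad \omega_1:=f(g+h),\qquad \omega_2:=fh.
\]
\end{definition}

\begin{proposition}\label{prop:conic}
Let $(e,\,f,\,g,\,h)$ be a fibred quadruple, and let $\gamma$ be a limit class
with $ef\equiv_\gamma0$ and $eh\equiv_\gamma fg$. Then there is $u\in[0,\,1]$ such
that
\[
\omega_1\equiv_\gamma u\,\omega_0,\qquad \omega_2\equiv_\gamma u^2\omega_0 .
\]
\end{proposition}

\begin{proof}
Set $s:=e+f$. By Lemma \ref{lem:proportional} we have $f\equiv_\gamma us$ and
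$e\equiv_\gamma(1-u)s$ for some $u\in[0,\,1]$. This gives the first formula. The
relation $eh\equiv_\gamma fg$ becomes $(1-u)sh\equiv_\gamma u\,sg$, that is,
$sh\equiv_\gamma u\,\omega_0$. Therefore
$\omega_2\equiv_\gamma u\,sh\equiv_\gamma u^2\omega_0$.
\end{proof}

For Theorem \ref{thm:C} we have to handle several quadruples at once. Let $\cP_m$
be the space of real polynomials in $t_1,\ldots,t_m$ having degree at most $2$ in
each variable. For $R\subset\RR^m$, let $\cM(R)\subset\cP_m^*$ be the convex cone
generated by the evaluations $\ev_{\mathbf u}$ at the points $\mathbf u\in R$.

Suppose that $d\geq2m$ and that we are given $m$ fibred quadruples. Denote the
moments of the $i$-th one by $\omega_{i,0},\,\omega_{i,1},\,\omega_{i,2}$. We
define a linear map $\Phi\colon N_d(Y)\to\cP_m^*$ by
\begin{equation}\label{eq:Phi}
\Phi(\beta)\bigl(t_1^{j_1}\cdots t_m^{j_m}\bigr):=
\omega_{1,j_1}\cdots\omega_{m,j_m}\,L^{d-2m}\cdot\beta .
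\end{equation}

\begin{theorem}\label{thm:criterion}
Let $\theta_1,\ldots,\theta_r$ be $\cV$-positive classes whose linear span
contains the relations of all the $m$ quadruples. Let $\cC\subseteq\cC(\cV)$ be a
convex cone. Then
\[
\cF:=\left\{\beta\in\cC \;\middle|\; \theta_jL^{d-2}\cdot\beta=0
\text{ for all } j\right\}
\]
is a face of $\cC$, and $\Phi(\cF)\subseteq\cM([0,\,1]^m)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:face}, $\cF$ is a face, and it suffices to show that
$\Phi(\gamma)\in\cM([0,\,1]^m)$ for every limit class $\gamma$ with
$\theta_j\equiv_\gamma0$ for all $j$. Proposition \ref{prop:conic} applies to such
a class and to each quadruple, and gives numbers $u_1,\ldots,u_m\in[0,\,1]$. The
moments are products of divisor classes, so in \eqref{eq:Phi} we may replace
$\omega_{i,j}$ by $u_i^j\omega_{i,0}$, one factor at a time. We obtain
\[
\Phi(\gamma)=\bigl(\omega_{1,0}\cdots\omega_{m,0}\,L^{d-2m}\cdot\gamma\bigr)\,
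\ev_{(u_1,\ldots,u_m)} .
\]
The coefficient is non-negative, because all the divisors involved are nef.
\end{proof}

When $m=1$ we identify $\cP_1^*$ with $\RR^3$, so that $\ev_u=(1,\,u,\,u^2)$.

\begin{corollary}\label{cor:criterion}
In the situation of Theorem \ref{thm:criterion}, let $m=1$. If $\Phi(\cF)$
contains $(1,\,u,\,u^2)$ for infinitely many $u\in[0,\,1]$, then $\cC$ is
non-polyhedral.
\end{corollary}

\begin{proof}
The polynomial $(t-u)^2$ defines a linear form which is non-negative on
$\cM([0,\,1])$, and which vanishes there only on the ray through $\ev_u$. So each
of the given vectors spans an extremal ray of $\Phi(\cF)$. Thus $\Phi(\cF)$ is
non-polyhedral, and therefore so are $\cF$ and $\cC$.
\end{proof}

\section{The movable cone: powers of a Hirzebruch surface}\label{sec:movable}

On $\FF_1$, let $H$ be the pull-back of a line, $E$ the exceptional curve and
$F=H-E$ the class of a fibre of the ruling. Then $H$ and $F$ are basepoint free,
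and
\[
H^2=HF=1,\qquad F^2=HE=0 .
\]
On $(\FF_1)^r$, an index $i$ denotes pull-back from the $i$-th factor.

For a positive integer $a$, let $\mu_a\colon\FF_1\to\FF_1$ be the finite toric
morphism extending the $a$-th power map of the torus. Its pull-back on
$N^1(\FF_1)$ is multiplication by $a$. For positive integers
$\mathbf a=(a_1,\ldots,a_r)$ we set
\[
\zeta_{\mathbf a}:=(\mu_{a_1},\ldots,\mu_{a_r})_*[\FF_1]\in
N_2\bigl((\FF_1)^r\bigr).
\]
By the projection formula,
\begin{equation}\label{eq:zeta}
x_i\,y_j\cdot\zeta_{\mathbf a}=a_ia_j\,(x\cdot y)
\quad\text{for all } x,\,y\in N^1(\FF_1).
\end{equation}
The space $N^2((\FF_1)^r)$ is spanned by products of divisors. Hence
\eqref{eq:zeta} shows that $\zeta_{\mathbf a}$ is a homogeneous quadratic
polynomial in $\mathbf a$, and this defines it for all real $\mathbf a$.

For positive integral $\mathbf a$, the class $\zeta_{\mathbf a}$ is a positive
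multiple of the class of an irreducible surface $Z_{\mathbf a}$ meeting the open
torus. The translates of this surface cover the torus, so it is movable. By
homogeneity and continuity, $\zeta_{\mathbf a}$ is movable for all
$\mathbf a\in\RR^r_{\geq0}$.

On $\FF_1\times\FF_1$ we use the fibred quadruple $(F_1,\,F_2,\,H_1,\,H_2)$. Since
\[
F_1H_2-F_2H_1=H_1E_2-E_1H_2,
\]
its relations lie in the span of
\begin{equation}\label{eq:theta_mov}
F_1F_2,\qquad H_1E_2,\qquad E_1H_2 .
\end{equation}
By \eqref{eq:zeta}, these three classes vanish on $\zeta_{(b,a)}$, and
\begin{equation}\label{eq:moments_zeta}
(\omega_0,\,\omega_1,\,\omega_2)\cdot\zeta_{(b,a)}
=\bigl((a+b)^2,\; a(a+b),\; a^2\bigr).
\end{equation}

\begin{theorem}\label{thm:movable}
Let $\pi\colon Y\to\FF_1\times\FF_1$ be a surjective morphism, and let
$2\leq d\leq n-2$. Then $\Mov_d(Y)$ is non-polyhedral.
\end{theorem}

\begin{proof}
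Let $\cV$ be the set of $d$-dimensional subvarieties not contained in
$\pi^{-1}(E_1\cup E_2)$. By Lemma \ref{lem:moving}, we have
$\Mov_d(Y)\subseteq\cC(\cV)$. Pull back the quadruple to $Y$, and let
$\theta_1,\,\theta_2,\,\theta_3$ be the pull-backs of the classes
\eqref{eq:theta_mov}. They are $\cV$-positive.

Fix positive integers $a,\,b$ and set $Z:=Z_{(b,a)}$. We claim that there is
$\beta\in\Mov_d(Y)$ such that $\pi_*(L^{d-2}\cdot\beta)$ is a positive multiple of
$[Z]$. Let $\TT$ be the torus of $\FF_1\times\FF_1$, and let
$Y^\circ\subseteq\pi^{-1}(\TT)$ be a dense open set on which $\pi$ is smooth. Put
$c:=n-2-d$, and consider
\[
U:=\left\{(t,\,D_1,\ldots,D_c,\,y)\in\TT\times|L|^c\times Y^\circ \;\middle|\;
\pi(y)\in tZ,\ \ y\in D_i \text{ for all } i\right\}.
\]
The projection $U\to Y^\circ$ is a locally trivial bundle, whose fibre is the
product of $Z\cap\TT$ and $c$ projective spaces. So $U$ is irreducible and
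dominates $Y$.

For general $t\in\TT$, the closure $Z'_t$ of $Y^\circ\cap\pi^{-1}(tZ)$ is
non-empty. As $\pi$ is smooth on $Y^\circ$, it has pure dimension $n-2$, and each
of its components dominates $tZ$. The closure of $U$ is therefore a family over
$\TT\times|L|^c$ whose general member has class $\beta:=L^c\cdot[Z'_t]$. This
class is movable, and $\pi_*(L^{d-2}\cdot\beta)=\pi_*(L^{n-4}\cdot[Z'_t])$ is a
positive multiple of $[Z]$. This proves the claim.

By the projection formula, $\beta$ lies in the face $\cF$ of Theorem
\ref{thm:criterion}. By \eqref{eq:moments_zeta}, the vector $\Phi(\beta)$ is a
positive multiple of $(1,\,u,\,u^2)$, where $u=a/(a+b)$. We conclude by Corollary
\ref{cor:criterion}.
\end{proof}

For surfaces in $(\FF_1)^r$, the corresponding face can be determined exactly. A
real symmetric matrix is called \emph{completely positive} if it is a finite sum
of matrices $(a_ia_j)$ with $\mathbf a\in\RR^r_{\geq0}$.

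\begin{proposition}\label{prop:CP}
The equations $F_iF_j\cdot\beta=H_iE_j\cdot\beta=0$, for $1\leq i,\,j\leq r$,
define a face of $\Mov_2((\FF_1)^r)$. The map $\beta\mapsto(H_iH_j\cdot\beta)$ is
a linear isomorphism from this face onto the cone of completely positive
$r\times r$ matrices.
\end{proposition}

\begin{proof}
Let $\cV$ be the set of surfaces contained in no $E_j$. The classes $F_iF_j$ and
$H_iE_j$ are $\cV$-positive, so the equations define a face. They imply
$H_iF_j\cdot\beta=H_iH_j\cdot\beta$. Hence the matrix determines the intersection
of $\beta$ with any two divisors, and the map is injective on the space of
solutions. The class $\zeta_{\mathbf a}$ lies in the face and has matrix
$(a_ia_j)$, so the image contains all completely positive matrices.

For the converse, by Lemma \ref{lem:face} it suffices to consider a limit class
$\gamma$ satisfying the equations. Set $s:=\sum F_i$. Lemma
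\ref{lem:proportional}, applied to $e=s-F_j$ and $f=F_j$, gives
$F_j\equiv_\gamma u_js$. Then $H_iH_j\cdot\gamma=u_j\,(H_is\cdot\gamma)$, so the
matrix has rank at most one. Being symmetric with non-negative entries, it has the
form $(a_ia_j)$ with $\mathbf a\in\RR^r_{\geq0}$.
\end{proof}

\begin{remark}\label{rem:not_nef}
We have $E_1E_2\cdot\zeta_{(b,a)}=-ab$. So for $a,\,b>0$ these classes are not
nef, and in particular not basepoint free. This is why the other two cones require
a different fourfold.
\end{remark}

\section{The pliant and basepoint free cones: bundles of rank two}
\label{sec:pliant}

Let $X$ be the fourfold \eqref{eq:X}, and let $G$ be its exceptional divisor. We
keep the letters $H,\,E,\,F$ for the pull-backs from $\FF_1$. We denote by $A$ and
$B$ the pull-backs of the point classes of the two copies of $\PP^1$, and by
$A_\infty$, $B_\infty$ the fibres over $\infty$. We also fix an invariant member
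$F_0$ of $|F|$.

The centre of the blow-up is the transverse intersection of the three divisors
\[
\ell\times\PP^1\times\PP^1,\qquad \FF_1\times\{0\}\times\PP^1,\qquad
\FF_1\times\PP^1\times\{0\}.
\]
Their strict transforms satisfy
\begin{equation}\label{eq:strict}
\widetilde H\sim H-G,\qquad \widetilde A\sim A-G,\qquad \widetilde B\sim B-G,
\qquad \widetilde H\cap\widetilde A\cap\widetilde B=\varnothing .
\end{equation}
Consider the four irreducible invariant surfaces
\[
T_1:=A_\infty\cap F_0,\qquad T_2:=B_\infty\cap E,\qquad
T_3:=\widetilde H\cap\widetilde B,\qquad T_4:=\widetilde H\cap\widetilde A .
\]
Since $GA=GB=0$, their classes are
\begin{equation}\label{eq:T}
\begin{aligned}
{[T_1]}&=AF, & [T_2]&=BH-BF,\\
{[T_3]}&=BH-GH+G^2,\qquad & [T_4]&=AH-GH+G^2 .
\end{aligned}
\end{equation}
On $X$ we use the fibred quadruple $(A,\,F,\,B,\,H)$. Its relations are
\begin{equation}\label{eq:relations_X}
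AF=[T_1],\qquad AH-FB=[T_2]-[T_3]+[T_4].
\end{equation}
Finally, for real numbers $a,\,b$ we set
\begin{equation}\label{eq:alpha}
\alpha_{a,b}:=(aA+bF)\,(aB-aG+bH)\in N^2(X).
\end{equation}

\begin{lemma}\label{lem:numbers}
We have $\alpha_{a,b}\cdot T_j=0$ for $j=1,\ldots,4$, and
\[
(\omega_0,\,\omega_1,\,\omega_2)\cdot\alpha_{a,b}
=\bigl((a+b)^2,\; a(a+b),\; a^2\bigr).
\]
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_{a,b}$. The divisor $G$ is a $\PP^2$-bundle over the curve
$\ell$, and $F$ has degree one on $\ell$. Hence $G^3F=1$, and $Gxy=0$ for all
$x,\,y\in\{A,\,B,\,F,\,H\}$. Together with $GA=0$, this gives
\[
\alpha\cdot GH=0,\qquad \alpha\cdot G^2=-ab .
\]
It also shows that $\alpha\cdot xy=(aA+bF)(aB+bH)\,xy$ for such $x,\,y$. The only
non-zero monomials of degree four in $A,\,B,\,F,\,H$ are $ABH^2=ABHF=1$. Therefore
\begin{gather*}
\alpha\cdot AF=0,\qquad \alpha\cdot AB=b^2,\qquad \alpha\cdot FH=a^2,\\
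\alpha\cdot AH=\alpha\cdot BF=\alpha\cdot BH=ab .
\end{gather*}
Both assertions now follow from \eqref{eq:T} and Definition \ref{def:quadruple}.
\end{proof}

For $a>0$ the second factor in \eqref{eq:alpha} is not nef, since it has degree
$-a$ on the fibres of $T_3\to\ell$. The key point is that, in a suitable range, an
extension of the first factor by the second is nevertheless globally generated.

\begin{proposition}\label{prop:bundle}
For all integers $0<a\leq b$, there is a globally generated vector bundle $\cE$ of
rank two on $X$ with $c_2(\cE)=\alpha_{a,b}$. Consequently,
$\alpha_{a,b}\in\PL^2(X)$ for all real numbers $0\leq a\leq b$.
\end{proposition}

\begin{proof}
Set $D:=aB-aG+bH$. By \eqref{eq:strict},
\[
D\sim a\widetilde B+bH\sim a\widetilde H+aB+(b-a)H .
\]
The systems $|H|$ and $|B|$ are basepoint free, and $b\geq a$. So the base locus
of $|D|$ is contained in $\widetilde B\cap\widetilde H=T_3$.

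Next, we have
\[
D+aA-bF\sim a\widetilde A+aB_\infty+bE .
\]
Let $\sigma$ be a section defining the divisor on the right. This divisor is
disjoint from $T_3$. Indeed, $\widetilde A\cap T_3=\varnothing$ by
\eqref{eq:strict}, while $B_\infty$ is disjoint from $\widetilde B$ and $E$ is
disjoint from $\widetilde H$.

Choose sections $s_0,\,s_1$ of $\cO_X(aA)$ without common zeros, and define $\cE$
by the exact sequence
\begin{equation}\label{eq:bundle}
0\longrightarrow\cO_X(bF-aA)\xrightarrow{\ (s_0,\,s_1,\,\sigma)\ }
\cO_X(bF)^{\oplus2}\oplus\cO_X(D)\longrightarrow\cE\longrightarrow0 .
\end{equation}
The first map vanishes nowhere, so $\cE$ is locally free of rank two. The cokernel
of $(s_0,\,s_1)$ alone is $\cO_X(aA+bF)$. Projecting away the summand $\cO_X(D)$,
we thus obtain
\[
0\longrightarrow\cO_X(D)\longrightarrow\cE\longrightarrow\cO_X(aA+bF)
\longrightarrow0,
\]
and so $c_2(\cE)=\alpha_{a,b}$.

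Let $x\in X$. If $x\notin T_3$, then the middle term of \eqref{eq:bundle} is
generated at $x$ by global sections, hence so is $\cE$. If $x\in T_3$, then
$\sigma(x)\neq0$. In this case the globally generated summand
$\cO_X(bF)^{\oplus2}$ maps isomorphically onto the fibre of $\cE$ at $x$. Thus
$\cE$ is globally generated.

The last assertion follows because $\alpha_{a,b}$ is a homogeneous polynomial in
$(a,\,b)$ and the pliant cone is closed.
\end{proof}

We can now finish the proof of Theorem \ref{thm:A}, in a slightly stronger form.

\begin{theorem}\label{thm:pliant}
Let $\pi\colon Y\to X$ be a surjective morphism, and let $2\leq k\leq n-2$. Then
every convex cone $\cC$ with $\PL^k(Y)\subseteq\cC\subseteq\BPF^k(Y)$ is
non-polyhedral.
\end{theorem}

\begin{proof}
Since $X$ is smooth, the class $\pi^*[T_j]$ is represented by a cycle of
codimension two supported on $\pi^{-1}(T_j)$; see \cite[Section 8.1]{Fu}. This
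cycle need not be effective. Let $\Theta_1,\ldots,\Theta_r$ be the irreducible
components of the four cycles, and let $\cV$ be the set of $d$-dimensional
subvarieties meeting every $\Theta_i$ properly. The classes $\theta_i:=[\Theta_i]$
are $\cV$-positive, and $\cC\subseteq\cC(\cV)$ by Lemma \ref{lem:moving}. By
\eqref{eq:relations_X}, the span of the $\theta_i$ contains the relations of the
pulled back quadruple. So Theorem \ref{thm:criterion} applies.

For $0\leq u\leq\frac12$, the class
\[
\beta_u:=\pi^*\alpha_{u,1-u}\cdot L^{k-2}
\]
is pliant by Proposition \ref{prop:bundle}. If $\Theta_i\subseteq\pi^{-1}(T_j)$,
then $\pi_*(\theta_iL^{n-4})$ is the class of a $2$-cycle supported on $T_j$,
hence a multiple of $[T_j]$. By Lemma \ref{lem:numbers},
\[
\theta_iL^{d-2}\cdot\beta_u=\alpha_{u,1-u}\cdot\pi_*(\theta_iL^{n-4})=0,
\]
so $\beta_u\in\cF$. Moreover $\pi_*(L^{n-4})=\delta[X]$ with $\delta>0$, and the
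same lemma gives $\Phi(\beta_u)=\delta\,(1,\,u,\,u^2)$. We conclude by Corollary
\ref{cor:criterion}.
\end{proof}

\section{Permutohedral varieties, moduli of curves and tropical fans}
\label{sec:applications}

The following condition produces both morphisms required in Theorem \ref{thm:A}.

\begin{lemma}\label{lem:ratios}
Let $z_0,\ldots,z_4$ be non-zero rational functions on $Y$ such that
$z_1/z_0,\ldots,z_4/z_0$ are algebraically independent. Assume that every ratio
$z_i/z_j$ defines a morphism $Y\to\PP^1$. Then $Y$ has surjective morphisms onto
$\FF_1\times\FF_1$ and onto $X$.
\end{lemma}

\begin{proof}
At every point of $Y$ and for all $i,\,j$, one of $z_i/z_j$ and $z_j/z_i$ is
regular. So any non-empty subset of the $z_i$ contains, locally, an element
dividing all the others, and it defines a morphism to a projective space.

View $\FF_1\subset\PP^2\times\PP^1$ as the graph of the projection from $[0:1:0]$,
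so that $\ell$ is the line where the middle coordinate vanishes. We obtain two
morphisms
\[
\varphi:=\bigl([z_0:z_1:z_2],\,[z_0:z_2]\bigr),\qquad
\varphi':=\bigl([z_0:z_3:z_4],\,[z_0:z_4]\bigr)
\]
from $Y$ to $\FF_1$. By algebraic independence, $(\varphi,\,\varphi')$ is
surjective, and so is
\[
(\varphi,\;z_1/z_3,\;z_1/z_4)\colon Y\longrightarrow
\FF_1\times\PP^1\times\PP^1 .
\]
Consider a point lying over $\ell\times\{0\}\times\{0\}$. There, the ideal of this
curve pulls back to $(z_1/z_i,\,z_1/z_3,\,z_1/z_4)$ for some $i\in\{0,\,2\}$. One
of the three generators divides the other two, so the ideal is invertible. By the
universal property of the blow-up, the morphism lifts to $X$.
\end{proof}

\begin{corollary}\label{cor:examples}
Let $Y$ be one of the varieties listed in Corollary \ref{cor:B}, and let
$2\leq k\leq n-2$. Then $\PL^k(Y)$, $\BPF^k(Y)$ and $\Mov^k(Y)$ are
non-polyhedral.
\end{corollary}

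\begin{proof}
Note that $n\geq4$. By Theorem \ref{thm:A}, it suffices to check the hypothesis of
Lemma \ref{lem:ratios}.

The permutohedral variety compactifies the torus of $\PP^n$, with homogeneous
coordinates $z_0,\ldots,z_n$. Its fan is cut out by the kernels of the characters
$z_i/z_j$. Each of these characters has constant sign on every cone, so it extends
to a morphism to $\PP^1$.

On $M_{0,n+3}$, place three marked points at $0$, $\infty$ and $z_0=1$, and let
$z_1,\ldots,z_4$ be the coordinates of four others. Each $z_i/z_j$ with $i\neq j$
is a cross-ratio. It therefore extends to a forgetful morphism
$\overline{M}_{0,n+3}\to\overline{M}_{0,4}\simeq\PP^1$.

On an arbitrary projective variety of dimension $n$, take $z_0=1$ and four
algebraically independent functions. Then let $Y$ be any smooth projective model
on which the indeterminacies of their ratios are resolved.
\end{proof}

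We turn to the tropical statement. Let $\Delta$ be the fan of $X$, and let
$V(\tau)$ be the orbit closure attached to a cone $\tau$. A class
$\beta\in N_2(X)$ is the same as a Minkowski weight
$\tau\mapsto\beta\cdot V(\tau)$ on the two-dimensional cones of $\Delta$
\cite{FS}. We call a weight \emph{realizable} if it is the class of an effective
cycle whose components meet every orbit properly. These are precisely the weights
obtained by tropicalizing those effective $2$-cycles of the torus whose
tropicalization is supported on the two-dimensional skeleton of $\Delta$
\cite[Chapter 6]{MS}.

\begin{corollary}\label{cor:tropical}
The realizable weights on the two-dimensional cones of $\Delta$ generate a
non-polyhedral convex cone. In particular, the monoid that they form is not
finitely generated.
\end{corollary}

\begin{proof}
Let $\cV$ be the set of surfaces meeting every orbit properly, and let $\cC$ be
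the convex cone generated by their classes. The $T_j$ are orbit closures, so their
classes are $\cV$-positive. The bundles of Proposition \ref{prop:bundle} are
globally generated, so the zero locus of a general section meets every orbit
properly. Hence $\alpha_{a,b}\in\cC$ for all integers $0<a\leq b$. Now apply
Corollary \ref{cor:criterion}, using \eqref{eq:relations_X} and Lemma
\ref{lem:numbers}.
\end{proof}

\section{Universality}\label{sec:universality}

We first put an arbitrary semialgebraic cone into the form appearing in Theorem
\ref{thm:criterion}. The reduction uses only standard real algebraic geometry.

\begin{lemma}\label{lem:semialgebraic}
Let $\cK$ be a non-zero closed semialgebraic convex cone containing no line. Then
there are an integer $m$ and a polynomial $P\in\cP_m$, non-negative on $\RR^m$,
such that
\begin{enumerate}
\item the zero set $R\subset\RR^m$ of $P$ is contained in $[0,\,\frac12]^m$;
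\item $\cK$ is a linear image of $\cM(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In suitable coordinates, $\cK$ is the cone over $\{1\}\times\Omega$, where
$\Omega\subset\RR^N$ is compact, convex and semialgebraic. Every closed
semialgebraic set is a finite union of sets defined by finitely many non-strict
polynomial inequalities \cite[Theorem 2.7.2]{BCR}. So we can write
\[
\Omega=\bigcup_i\,\{x \mid g_{i1}(x)\geq0,\ldots,g_{is}(x)\geq0\}.
\]
The union of the sets $\{(x,\,y) \mid y_j^2=g_{ij}(x)\text{ for all }j\}$ is a
compact real algebraic set $R_0\subset\RR^{N+s}$, which projects onto $\Omega$.

Compute the equations of $R_0$ by a sequence of additions and multiplications, and
introduce a new variable for the result of each step. Before multiplying a
variable $v$ by itself, introduce a copy $v'$ with the equation $v'-v=0$, and use
$vv'$ instead. We obtain a compact algebraic set $R\subset\RR^m$, which is the
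graph of a polynomial map on $R_0$. Its equations $p_1,\ldots,p_l$ have degree at
most one in each variable.

This last property is preserved by an affine change of each coordinate. So we may
assume that $R\subset[0,\,\frac12]^m$. Then $P:=\sum p_j^2$ belongs to $\cP_m$ and
has zero set $R$. Moreover, $\Omega$ is the image of $R$ under an affine map
$(\psi_1,\ldots,\psi_N)$. The linear map
\[
\cP_m^*\longrightarrow\RR^{N+1},\qquad
\lambda\longmapsto\bigl(\lambda(1),\,\lambda(\psi_1),\ldots,\lambda(\psi_N)\bigr)
\]
sends $\cM(R)$ onto $\cK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that $\cK\neq0$. Take $m$, $P$ and $R$ as in Lemma
\ref{lem:semialgebraic}, and set $d=2m$.

First let $Y=X^m$, and let $\cC$ be $\PL^{2m}(Y)$ or $\BPF^{2m}(Y)$. We use the
$m$ pull-backs of the quadruple $(A,\,F,\,B,\,H)$. As classes $\theta$ we take
those of the subvarieties $\pr_i^{-1}(T_j)$, and as $\cV$ the set of
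$d$-dimensional subvarieties meeting all of them properly. Theorem
\ref{thm:criterion} applies by \eqref{eq:relations_X} and Lemma \ref{lem:moving}.
For $\mathbf u\in[0,\,\frac12]^m$, the class
\[
\beta_{\mathbf u}:=\prod_{i=1}^m\pr_i^*\alpha_{u_i,1-u_i}
\]
is pliant by Proposition \ref{prop:bundle}. By Lemma \ref{lem:numbers}, it lies in
$\cF$ and satisfies $\Phi(\beta_{\mathbf u})=\ev_{\mathbf u}$.

Next let $Y=(\FF_1\times\FF_1)^m$ and $\cC=\Mov^{2m}(Y)$. We use the pull-backs of
the quadruple $(F_1,\,F_2,\,H_1,\,H_2)$ and of the classes \eqref{eq:theta_mov}.
Here $\cV$ is the set of $d$-dimensional subvarieties contained in none of the
$2m$ pull-backs of $E$. We set
\[
\beta_{\mathbf u}:=\prod_{i=1}^m\pr_i^*\zeta_{(1-u_i,u_i)} .
\]
For rational $\mathbf u\in(0,\,1)^m$, this is a positive multiple of the class of
a subvariety meeting the open torus, so it is movable. By continuity it is movable
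for all $\mathbf u\in[0,\,1]^m$. By \eqref{eq:zeta} and \eqref{eq:moments_zeta},
we have again $\beta_{\mathbf u}\in\cF$ and
$\Phi(\beta_{\mathbf u})=\ev_{\mathbf u}$.

In all three cases, Theorem \ref{thm:criterion} now gives
\[
\cM\bigl([0,\,\tfrac12]^m\bigr)\subseteq\Phi(\cF)\subseteq
\cM\bigl([0,\,1]^m\bigr).
\]
By the second inclusion, the linear form $\beta\mapsto\Phi(\beta)(P)$ is
non-negative on $\cF$. Its zero set $\cF'$ is therefore a face of $\cC$, and
$\Phi(\cF')\subseteq\cM(R)$. Since $R\subset[0,\,\frac12]^m$, the first inclusion
shows that $\Phi(\cF')=\cM(R)$. Thus $\cK$ is a linear image of $\cF'$.
\end{proof}

\begin{remark}\label{rem:shadow}
A \emph{spectrahedral shadow} is a linear image of a set defined by a linear
matrix inequality. This class of sets is stable under linear sections and linear
images. Scheiderer \cite{Sch} proved that some cones of non-negative forms, which
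are closed, semialgebraic and contain no line, are not spectrahedral shadows. By
Theorem \ref{thm:C}, the pliant, basepoint free and movable cones of a toric
variety need not be spectrahedral shadows either. So they cannot in general be
described by semidefinite programming.
\end{remark}

\begin{thebibliography}{FMSS95}

\bibitem[BH17]{BH}
F. Babaee and J. Huh, \emph{A tropical approach to a generalized Hodge conjecture
for positive currents}, Duke Math. J. \textbf{166} (2017), 2749--2813.

\bibitem[BCR98]{BCR}
J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer,
1998.

\bibitem[BDPP13]{BDPP}
S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \emph{The
pseudo-effective cone of a compact K\"ahler manifold and varieties of negative
Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[CLO16]{CLO}
I. Coskun, J. Lesieutre and J. C. Ottem, \emph{Effective cones of cycles on
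blowups of projective space}, Algebra Number Theory \textbf{10} (2016),
1983--2014.

\bibitem[DELV11]{DELV}
O. Debarre, L. Ein, R. Lazarsfeld and C. Voisin, \emph{Pseudoeffective and nef
classes on abelian varieties}, Compos. Math. \textbf{147} (2011), 1793--1818.

\bibitem[DS04]{DS}
T.-C. Dinh and N. Sibony, \emph{Groupes commutatifs d'automorphismes d'une
vari\'et\'e k\"ahl\'erienne compacte}, Duke Math. J. \textbf{123} (2004),
311--328.

\bibitem[FPP26]{FPP}
F. Fallucca, R. Pignatelli and F. Polizzi, \emph{The Picard number of fibred Mori
dream surfaces}, arXiv preprint, 2026.

\bibitem[FL17a]{FL17a}
M. Fulger and B. Lehmann, \emph{Positive cones of dual cycle classes}, Algebr.
Geom. \textbf{4} (2017), 1--28.

\bibitem[FL17b]{FL17b}
M. Fulger and B. Lehmann, \emph{Zariski decompositions of numerical cycle
classes}, J. Algebraic Geom. \textbf{26} (2017), 43--106.

\bibitem[Fu98]{Fu}
W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

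\bibitem[FMSS95]{FMSS}
W. Fulton, R. MacPherson, F. Sottile and B. Sturmfels, \emph{Intersection theory
on spherical varieties}, J. Algebraic Geom. \textbf{4} (1995), 181--193.

\bibitem[FS97]{FS}
W. Fulton and B. Sturmfels, \emph{Intersection theory on toric varieties},
Topology \textbf{36} (1997), 335--353.

\bibitem[HK00]{HK}
Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J.
\textbf{48} (2000), 331--348.

\bibitem[LU26]{LU}
A. Laface and L. Ugaglia, \emph{Maximal multipoint Seshadri constants and
non-polyhedral nef cones}, arXiv:2612.07738, 2026.

\bibitem[Li15]{Li}
Q. Li, \emph{Pseudo-effective and nef cones on spherical varieties}, Math. Z.
\textbf{280} (2015), 945--979.

\bibitem[MS15]{MS}
D. Maclagan and B. Sturmfels, \emph{Introduction to tropical geometry}, Graduate
Studies in Mathematics 161, Amer. Math. Soc., 2015.

\bibitem[Ra19]{Ra}
A. Rabindranath, \emph{Some surfaces with non-polyhedral nef cones}, Proc. Amer.
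Math. Soc. \textbf{147} (2019), 15--20.

\bibitem[Sch18]{Sch}
C. Scheiderer, \emph{Spectrahedral shadows}, SIAM J. Appl. Algebra Geom.
\textbf{2} (2018), 26--44.

\end{thebibliography}

\end{document}
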